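# A 2-Approximation for Colorful $k$-Center Problems via Hubs and Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Colorful $k$-Center problem the points of a metric have $\gamma$ colors, and $k$ balls of minimum radius must cover a prescribed number of points of each color. For constant $\gamma\ge2$ the best approximation factor known so far is $3$, due to Jia, Sheth, and Svensson [IPCO 2020], while any factor below $2$ is NP-hard to achieve.

We close this gap with a deterministic polynomial-time $2$-approximation for every constant $\gamma$. Its outline resembles the strategy that Feldmann [ICALP 2015] used for $k$-Center in graphs of low highway dimension: guess a few *hubs*, and treat the rest of the instance as independent *clusters*. A general metric has no such structure, so we extract it from a fractional solution. Either the fractional solution can be rounded to at most $k$ centers, or it lies in a halfspace in which all relevant integral solutions decompose into clusters and a constant number of hubs.

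We also obtain a $2$-approximation for Fair Colorful $k$-Center, improving on the known factor of $4$, and a $3$-approximation for Colorful $k$-Supplier. All three factors are optimal unless P=NP.

## 1 Introduction

This paper determines the approximability of the Colorful $k$-Center problem. The input consists of a metric $(V,\mathrm{dist})$ on $n$ points, an integer $k$, *color classes* $V_1,\dots,V_\gamma\subseteq V$, which may overlap, and *demands* $m_1,\dots,m_\gamma$. Let $B_v(r)$ be the ball of radius $r$ around $v$. A solution is a set $C\subseteq V$ of at most $k$ *centers*. Its *cost* is the smallest $\rho$ for which $\bigcup_{v\in C}B_v(\rho)$ contains at least $m_a$ points of $V_a$ for every color $a$. The goal is to minimize the cost.

The problem was introduced by Bandyapadhyay, Inamdar, Pai, and Varadarajan [4]. It models the placement of facilities when some clients may be left unserved, but every group of clients has to receive its share of the service. With one color and $m_1=n$ it is the $k$-Center problem, for which a $(2-\varepsilon)$-approximation is NP-hard to compute [14]. With one color and arbitrary demand it is $k$-Center with outliers, for which a matching $2$-approximation exists [7, 12].

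A second color makes the problem much harder, since the demands can then encode subset-sum constraints. The natural linear program yields radius $2\rho$, where $\rho$ is the optimum cost, but it needs $k+\gamma-1$ centers [4]. The first constant factors with only $k$ centers in general metrics were obtained independently by Anegg, Angelidakis, Kurpisz, and Zenklusen [2], who achieved $4$, and by Jia, Sheth, and Svensson [16], who achieved $3$. Both algorithms assume that $\gamma$ is constant. If $\gamma$ is unbounded, no approximation is possible unless P=NP [2].

To the best of our knowledge, the gap between $2$ and $3$ has remained open even for two colors. We show that the lower bound is the right answer.

**Theorem 1.** *There is a deterministic algorithm that computes a $2$-approximation to the Colorful $k$-Center problem in time $n^{O(\gamma^7)}$.*

The algorithm opens at most $k$ centers and meets all demands in full. We have not tried to optimize the exponent.

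### 1.1 Used techniques

Our approach resembles in outline the algorithm of Feldmann [10] for $k$-Center in graphs of low highway dimension. At the scale of the optimum, such a graph has few hubs, and the vertices far from the hubs form small clusters that are far from each other. The hubs behave like a vertex cover and the clusters like the remaining independent set. One can therefore guess what the optimum does at the hubs, serve a whole cluster with one center, and finish by dynamic programming.

This structure is also what the subset-sum constraints call for. If the instance splits into independent clusters after a few centers are guessed, only a multidimensional Knapsack problem remains (Section 2). The difficulty is that in [10] the hubs come from an assumption on the input, and here we have no such assumption. Moreover, we cannot separate overlapping clusters by enlarging them, as each must fit into a ball of radius $2\rho$.

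We show that overlaps can be turned into an advantage. The standard rounding assigns each point to one ball of radius $2\rho$, and counts the point only if this ball is opened. Section 3 gives a rounding that also profits from the other balls containing the point, for all colors at once. It uses $O(\gamma)$ extra centers but covers a *surplus* beyond the demands. If the surplus allows us to close $O(\gamma)$ centers, we are done.

Otherwise the overlaps in the fractional solution are limited. In Section 4 we express this by one affine function $f$, which is small at the fractional solution. After a preprocessing step, every relevant integral solution with a small value of $f$ either has a decomposition into clusters and $O(\gamma^4)$ hubs, or reveals another way to close enough centers. Hence either enumeration finds a solution, or $f$ yields a cutting plane for the ellipsoid method.

Several ingredients are taken from earlier work. The greedy assignment of points to balls is that of [4, 7, 12]. The notion of a flower, and the idea of guessing the flowers of largest gain (Lemma 6), are due to Jia et al. [16]. Round-or-cut was applied to center problems by Chakrabarty and Negahbani [9]. Its combination with a dynamic program that searches a halfspace is due to Anegg et al. [2]. Our contributions are the rounding of Section 3 and the construction and analysis of $f$.

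### 1.2 Generalizations

The algorithm works for arbitrary set systems, and it allows one color to have weights encoded in binary. In Section 5 we draw two consequences.

For Colorful $k$-Supplier, where centers must be chosen from a given set of locations, we get a $3$-approximation. This is optimal already without colors [13].

In Fair Colorful $k$-Center the task is to find a distribution over solutions that also covers each point with a prescribed probability. We improve the factor of $4$ from [2] to $2$. For one color this is the lottery model of Harris et al. [12], whose algorithm achieves factor $2$ only by relaxing the demand and the probabilities by a factor $1-\varepsilon$.

### 1.3 Related work

Outliers in center problems were first studied by Charikar et al. [8], who gave a $3$-approximation. For Colorful $k$-Center, a constant factor in the Euclidean plane was obtained in [4]. Jia et al. [16] showed that natural strengthenings of the linear program still have unbounded integrality gap. Anegg, Vargas Koch, and Zenklusen [3] gave constant-factor approximations for colorful problems with knapsack and linear matroid constraints on the centers. Inamdar and Varadarajan [15] connected colorful problems to Non-Uniform $k$-Center; see [6] for a recent account of that problem.

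## 2 Covers and flowers versus Knapsack

Once the radius is fixed, only the set system of the balls matters. From now on an *instance* consists of

- a set $P$ of *points* and a set $\mathcal C$ of *candidates*,
- a nonempty set $N(c)\subseteq P$ for each $c\in\mathcal C$, such that every point lies in one of these sets,
- weights $w(q)\in\mathbb Z_{\ge0}^\gamma$ for $q\in P$, a demand $m\in\mathbb Z^\gamma$, and an integer $k\ge0$.

We call the coordinates of these vectors *colors*. The first $\gamma-1$ colors are encoded in unary and the last one in binary, and $L$ denotes the size of the instance. Inequalities between vectors are meant in every coordinate. For a set $A$ we write $w(A)=\sum_{q\in A}w(q)$, and similarly for other numerical functions.

Let $C(p)=\{c\in\mathcal C\mid p\in N(c)\}$. The *flower* of a point $p$ is
$$F(p)=\bigcup_{c\in C(p)}N(c).$$
For sets $O\subseteq\mathcal C$ and $Y\subseteq P$, we write $N(O)$ and $F(Y)$ for the corresponding unions.

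A *cover* is a set $O\subseteq\mathcal C$ with $|O|\le k$ and $w(N(O))\ge m$. A *flower cover* is a collection of at most $k$ sets, each contained in a flower, whose union has weight at least $m$. Note that every $N(c)$ is contained in a flower. Theorem 1 will follow from the next statement.

**Theorem 2.** *There is a deterministic algorithm with running time $L^{O(\gamma^7)}$ that either computes a flower cover or correctly reports that the instance has no cover.*

The structure that we look for is the following.

**Definition 3.** Let $O$ be a cover. A set $Z\subseteq O$ of *hubs* and a family $(R_i)$ of *clusters*, each contained in a flower, *fit* $O$ if

1. every point of $N(O)\setminus N(Z)$ lies in some cluster, and
2. at most $|O|-|Z|$ clusters intersect $N(O)$.

**Lemma 4.** *Given $Z$ and at most $|P|$ clusters, one can in time $L^{O(\gamma)}$ compute a flower cover or conclude that they fit no cover.*

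*Proof.* Assign each point of $\bigcup_iR_i\setminus N(Z)$ to an arbitrary cluster containing it. This gives disjoint sets $R'_i\subseteq R_i$. We search for at most $k-|Z|$ of them with total weight at least $m-w(N(Z))$. The Knapsack dynamic program does this in time $L^{O(\gamma)}$: for each number of chosen sets and each total weight in the first $\gamma-1$ colors, it stores the largest achievable weight in the last color.

Any such selection, together with the sets $N(c)$ for $c\in Z$, is a flower cover. If the hubs and clusters fit a cover $O$, then the sets $R'_i$ that intersect $N(O)$ form such a selection. ∎

Next we ensure that replacing a set of the cover by a flower gains little, and that the cover exceeds the demand by many times this gain. The integer $T$ in the following definition will be fixed in Section 4.

**Definition 5.** Let $\tau\in\mathbb Z_{\ge0}^\gamma$. A cover $O$ is *$\tau$-stable* if $w(N(O))\ge m+T\tau$ and
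$$w\big(F(p)\setminus N(O)\big)\le\tau\qquad\text{for all }p\in N(O).\tag{1}$$

**Lemma 6** (cf. [16])**.** *In time $L^{O(\gamma T)}$ one can list instances of size $O(L)$, each with a vector $\tau$, with the following properties. A flower cover of any listed instance extends to a flower cover of the given instance. If the given instance has a cover, then some listed instance has a $\tau$-stable cover.*

*Proof.* We enumerate all $Y\subseteq P$ with $|Y|\le\min\{k,2\gamma T\}$, and all $\tau$ in which each entry $\tau_a$ is zero or a power of two not exceeding $2w_a(P)$. The listed instance has budget $k-|Y|$ and demand $m-w(F(Y))$, and the weights of the points in $F(Y)$ are set to zero. Adding the flowers of $Y$ proves the first property.

For the second, start with a cover $O$ and $Y=\emptyset$. A *step* picks a point $p\in N(O)$, removes from $O$ a candidate $c$ with $p\in N(c)$, and adds $p$ to $Y$. Since $N(c)\subseteq F(p)$, the set $U=F(Y)\cup N(O)$ loses no point, and its weight grows by the *gain* $w(F(p)\setminus U)$. Also $|Y|+|O|\le k$ is maintained. For each color $a$ in turn, perform $2T$ steps, each maximizing the gain in color $a$.

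If $O$ becomes empty, stop. The empty cover is then $0$-stable in the instance listed for $Y$.

Otherwise, let $g_a$ be the largest gain in color $a$ that one more step could achieve at the end. As $O$ only shrinks and $U$ only grows, each step for color $a$ gained at least $g_a$. Thus $w(U)\ge m+2Tg$. Let $\tau_a=0$ if $g_a=0$, and otherwise let $\tau_a$ be the power of two in $[g_a,2g_a)$. The final set $O$ is $\tau$-stable in the instance listed for $Y$. ∎

## 3 Rounding overlapping sets

Throughout the paper we let
$$E=3\gamma+2\qquad\text{and}\qquad\kappa=\frac1{128\gamma(\gamma+3)}.$$
In the next lemma each set $F_i$ is responsible for a part $D_i$ of its points and is chosen to the extent $z_i$. Rounding a basic solution would cover weight $\sum_iz_iw(D_i)$. We obtain an additional term for the points that also lie in other sets.

**Lemma 7.** *Let $D_i\subseteq F_i\subseteq P$ for $i\in I$, where the sets $D_i$ are disjoint, and let $z\in[0,1]^I$ be rational. For $q\in D_i$ define*
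$$\beta(q)=\min\Big\{1,\sum_{j\ne i:\ q\in F_j}z_j\Big\}.$$
*In polynomial time one can find $S\subseteq I$ with $|S|\le z(I)+E$ and*
$$w\Big(\bigcup_{j\in S}F_j\Big)\ \ge\ \sum_{i\in I}\sum_{q\in D_i}\big(z_i+2\kappa(1-z_i)\beta(q)\big)\,w(q).$$

*Proof.* For $q\in D_i$ choose numbers $\theta_{qj}\in[0,1]$ with $\sum_j\theta_{qj}z_j=\beta(q)$, such that $\theta_{qj}=0$ unless $j\ne i$ and $q\in F_j$. Give each ordered pair $(i,j)$ with $i\neq j$ the *mass*
$$A^a_{ij}=\sum_{q\in D_i}(1-z_i)\,\theta_{qj}z_j\,w_a(q)$$
in color $a$, and let $A^a$ be the total mass. Put $\eta=1/(\gamma+3)$. In color $a$ we have to cover weight $\sum_iz_iw_a(D_i)+\eta A^a/(64\gamma)$.

*Splitting the indices.* Given a set $I_0\subseteq I$ and a partition $I=I_1\cup I_2$, call a pair $(i,j)$ *kept* if it has an index in $I_0$, or if $i\in I_1$ and $j\in I_2$. We find such sets with $|I_0|\le\gamma$, for which the kept pairs have mass at least $A^a/(64\gamma)$ in every color $a$.

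Let $d^a(i)=\sum_j(A^a_{ij}+A^a_{ji})$. For each color $a$ that has an index $i$ with $d^a(i)\ge A^a/(64\gamma)$, put one such index into $I_0$. This settles color $a$.

For the other colors, put each index into $I_1$ or $I_2$ with equal probability, $4$-wise independently. The mass $X^a$ of the pairs in $I_1\times I_2$ has mean $A^a/4$. The indicators of two pairs are independent if the pairs share no index, and otherwise have covariance at most $1/4$. Since $\sum_id^a(i)=2A^a$,
$$\operatorname{Var}X^a\le\frac14\sum_id^a(i)^2\le\frac{(A^a)^2}{128\gamma}.$$
By Chebyshev's inequality, $\Pr[X^a<A^a/8]\le1/(2\gamma)$. So some partition works for all colors. We find it by searching a $4$-wise independent sample space of polynomial size [1].

We put $I_0$ into $S$. A point $q\in D_i$ that lies in $\bigcup_{j\in I_0}F_j$ is now covered. It contributes $w(q)\ge(z_i+(1-z_i)\beta(q))w(q)$, which accounts for its share in all pairs. We set the weights of these points to zero for the rest of the proof.

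For $q\in D_i$, let $\beta_2(q)=\sum_{j\in I_2}\theta_{qj}z_j$ if $i\in I_1$, and $\beta_2(q)=0$ if $i\in I_2$. The remaining points contribute nothing to pairs with an index in $I_0$. Hence it suffices to cover weight
$$\sum_{i\in I}\sum_{q\in D_i}\big(z_i+\eta(1-z_i)\beta_2(q)\big)\,w(q)\tag{2}$$
with at most $z(I)+2\gamma+2$ further sets. We use the floating-variable method of Beck and Fiala [5], first on $I_1$ and then on $I_2$.

*Rounding $I_1$.* Expression (2) is affine and nondecreasing in the variables $z_i$ with $i\in I_1$. As long as $\gamma+2$ of them are fractional, we move these in a direction that preserves (2) and $z(I_1)$, until one becomes integral. We then round up the at most $\gamma+1$ remaining fractional variables, and add all $i\in I_1$ with $z_i=1$ to $S$.

Let $R$ be the union of the sets $D_i$ with $i\in I_1$ and $z_i=0$. It remains to cover weight
$$\sum_{j\in I_2}z_jw(D_j)+\sum_{q\in R}\eta\beta_2(q)\,w(q)\tag{3}$$
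among the points of $R\cup\bigcup_{j\in I_2}D_j$.

*Rounding $I_2$.* Call $q\in R$ *secured* if $q\in F_j$ for some $j\in I_2$ whose current value is $z_j=1$. Let $\psi_q=1$ if $q$ is secured, and $\psi_q=\eta\sum_{j\in I_2}\theta_{qj}z_j$ otherwise. The vector
$$\Psi=\sum_{j\in I_2}z_jw(D_j)+\sum_{q\in R}\psi_q\,w(q)$$
is initially at least (3).

While at least $\gamma+2$ variables are fractional, choose $\gamma+2$ of them, including all fractional variables that were chosen before. Move them in a direction that preserves $z(I_2)$ and $\Psi$, with the secured points held fixed, until one becomes integral. Then update the set of secured points.

We claim that $\psi_q\le1$ at all times. Consider a point $q$ that is unsecured when a move starts, and the sum $\sum_{j\in I_2}\theta_{qj}z_j$ during this move. The variables that were never chosen contribute at most $\beta_2(q)\le1$. Those that became integral earlier contribute nothing, as $q$ is unsecured. The currently chosen variables contribute at most $\gamma+2$. Thus $\psi_q\le\eta(\gamma+3)=1$. In particular, securing a point never decreases $\Psi$.

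Finally, add all $j\in I_2$ with $z_j>0$ to $S$, which rounds up at most $\gamma+1$ variables. Every $q\in R$ with $\psi_q>0$ is then covered, so the covered weight in $R\cup\bigcup_{j\in I_2}D_j$ is at least $\Psi$. In total, $|S|$ exceeds the original value of $z(I)$ by at most $\gamma+2(\gamma+1)=E$. ∎

## 4 The approximation algorithm

We use the integer constants
$$\Gamma_0=\frac{2\gamma E}{\kappa},\qquad\Gamma_1=14E+6\Gamma_0,\qquad t=E+3\Gamma_1,\qquad\Gamma_2=\frac{16\gamma t}{\kappa},\qquad T=4t.$$
Here $\Gamma_2=O(\gamma^7)$, and all others are $O(\gamma^4)$.

Fix an instance and a vector $\tau$ from the list of Lemma 6. For a $\tau$-stable cover $O$, let $\chi^O\in\{0,1\}^{\mathcal C}\times\{0,1\}^P$ consist of the incidence vectors of $O$ and $N(O)$. Let $Q$ be the convex hull of these vectors. Most of this section is devoted to the following lemma.

**Lemma 8.** *Given a rational vector $(x,y)$, one can compute either a flower cover, or a linear inequality of size $L^{O(1)}$ that holds for $Q$ and is violated by $(x,y)$. The running time is $L^{O(\gamma^7)}$ times a polynomial in the size of $(x,y)$.*

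Every $\chi^O$ satisfies
$$0\le x,y\le1,\qquad x(\mathcal C)\le k,\qquad y_q\le x(C(q))\ \ (q\in P),\qquad\sum_{q\in P}y_qw(q)\ge m+T\tau,\tag{4}$$
and by (1) also
$$\sum_{r\in F(q)}\max\{y_q-y_r,0\}\,w(r)\le y_q\tau\qquad(q\in P).\tag{5}$$
If the given vector violates (4), we return a violated inequality. If it violates (5) for some $q$ and some color, we obtain a valid and violated linear inequality by summing $(y_q-y_r)w(r)$ only over those $r\in F(q)$ for which currently $y_r<y_q$. So we assume from now on that $(x,y)$ satisfies (4) and (5).

### 4.1 Groups and their surplus

We partition $P$ greedily. In round $i=1,\dots,\ell$, let $p_i$ be an unassigned point of largest $y$-value, and let $D_i$ consist of all unassigned points of $F(p_i)$. This defines *group* $i$, for which we set
$$F_i=F(p_i),\qquad C_i=C(p_i),\qquad z_i=y_{p_i}.$$
By construction $y_q\le z_i$ for all $q\in D_i$. The sets $C_i$ are disjoint, since $p_j\notin F(p_i)$ for $j>i$.

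By (4) we have $x(C_i)\ge z_i$. Scaling down $x$ on each $C_i$ therefore gives a vector $0\le\bar x\le x$ with $\bar x(C_i)=z_i$ for all $i$, which we take to be zero outside $\bigcup_iC_i$.

To account for the rest of $x$, we add for each candidate $c$ an *auxiliary group* $j$ with $F_j=N(c)$, $D_j=\emptyset$, and $z_j=x_c-\bar x_c$. Let $I$ be the set of all groups. Then $z(I)=x(\mathcal C)\le k$.

Define $\beta$ for these groups as in Lemma 7. We claim that
$$\bar x\big(C_i\setminus C(q)\big)\le z_i-y_q+\beta(q)\qquad\text{for all }q\in D_i.\tag{6}$$
This is equivalent to $y_q\le\bar x(C_i\cap C(q))+\beta(q)$, which is clear if $\beta(q)=1$. Otherwise we use $y_q\le x(C(q))$ and split $x(C(q))$ among the groups. Group $i$ contributes $\bar x(C_i\cap C(q))$. Any other group $j$, auxiliary or not, contributes at most $z_j$, and only if $q\in F_j$. This proves (6).

The *slack* of a point $q\in D_i$ and the *surplus* are
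$$\lambda(q)=z_i-y_q+\kappa(1-z_i)\beta(q)\ge0\qquad\text{and}\qquad\sigma=T\tau+\sum_{q\in P}\lambda(q)w(q).$$
The next lemma shows how the surplus can be spent on closing centers.

**Lemma 9.** *Suppose we are given $Z\subseteq\mathcal C$ and numbers $0\le\delta_i\le z_i/2$ for $i\in I$ such that*
$$\delta(I)\ge E+|Z|\qquad\text{and}\qquad\sum_{i\in I}\delta_i\,w\big(D_i\setminus N(Z)\big)\le\sigma.$$
*Then a flower cover can be computed in polynomial time.*

*Proof.* Apply Lemma 7 to $z-\delta$, with the weights on $N(Z)$ set to zero, and add the sets $N(c)$ for $c\in Z$. This gives at most $k-\delta(I)+E+|Z|\le k$ sets, each contained in a flower.

Passing from $z$ to $z-\delta$ at most halves $\beta$ and does not decrease $1-z_i$. So a point $q\in D_i\setminus N(Z)$ is counted with a coefficient of at least
$$z_i-\delta_i+\kappa(1-z_i)\beta(q)=y_q+\lambda(q)-\delta_i.$$
A point $q\in N(Z)$ is counted with coefficient $1\ge y_q+\lambda(q)$. By (4), the covered weight is at least $m+\sigma-\sum_i\delta_iw(D_i\setminus N(Z))\ge m$. ∎

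Call a group *light* if $w(D_i)\le\sigma/E$. All auxiliary groups are light. If the light groups have total $z$-value at least $2E$, we distribute $\delta(I)=E$ over them in proportion to $z$. Lemma 9 with $Z=\emptyset$ then gives a flower cover. Hence we may assume that
$$\sum_{i\text{ light}}z_i<2E.\tag{7}$$

Let $J$ be the set of groups that are not light. A group $i\in J$ is *low* if $z_i\le1/2$, and *high* otherwise. For both kinds we use that sets which are heavy compared to the surplus have little slack on average.

**Lemma 10.** *Let $s>0$ and $J'\subseteq J$. Suppose each $i\in J'$ has a color $a_i$ and a set $D'_i\subseteq D_i$ with $w_{a_i}(D'_i)>\sigma_{a_i}/s$. Let $\bar\lambda_i$ be the average of $\lambda$ over $D'_i$, weighted by $w_{a_i}$. Then $\sum_{i\in J'}\bar\lambda_i\le\gamma s$.*

*Proof.* For each color $a$, the definition of $\sigma$ gives $\sum_{i:\,a_i=a}\bar\lambda_iw_a(D'_i)\le\sigma_a$. If $\sigma_a>0$, these values $\bar\lambda_i$ thus sum to at most $s$. If $\sigma_a=0$, they are all zero. ∎

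### 4.2 Low groups

For each low group $i$, fix a color $a_i$ witnessing that it is not light. Since $\sigma\ge T\tau$ and $T\ge4E$,
$$w_{a_i}(D_i)>\sigma_{a_i}/E\ge4\tau_{a_i}.\tag{8}$$
Let $\mu_i$ be the probability measure on $D_i$ proportional to $w_{a_i}$. A candidate $c\in C_i$ is *good* if $\mu_i(D_i\cap N(c))\ge1/2$, and *bad* otherwise. By (8),
$$w_{a_i}\big(D_i\cap N(c)\big)>2\tau_{a_i}\qquad\text{for every good }c\in C_i.\tag{9}$$

Call a candidate *ordinary* if it is a good candidate of a low group, or if it lies in $C_i$ for a high group $i$. Let $X$ be the set of all other candidates.

We now define affine functions of variables $(x',y')$. Their coefficients are determined by the fixed vector $(x,y)$. For each low group $i$ let
$$h_i(x',y')=\sum_{q\in D_i}\mu_i(q)\Big(y'_q-y'_{p_i}+x'\big(C_i\setminus C(q)\big)\Big),$$
and let
$$f_1(x',y')=x'(X)+2\Big(x'(\mathcal C)-\sum_{i=1}^{\ell}y'_{p_i}\Big)+4\sum_{i\text{ low}}h_i(x',y').$$
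For a cover, the first two terms will bound the number of hubs. The third will bound the number of low groups that are served from outside.

**Lemma 11.** $f_1(x,y)\le\Gamma_1$.

*Proof.* For a low group $i$ let
$$u_i=\sum_{q\in D_i}\mu_i(q)\,\bar x\big(C_i\setminus C(q)\big)=\sum_{c\in C_i}\bar x_c\,\mu_i\big(D_i\setminus N(c)\big).$$
As $z_i\le1/2$, inequality (6) gives $\lambda(q)\ge\frac\kappa2\bar x(C_i\setminus C(q))$ for $q\in D_i$. By Lemma 10 with $s=E$, we get $\sum_{i\text{ low}}u_i\le2\gamma E/\kappa=\Gamma_0$. We bound the three terms of $f_1$ in turn.

The bad candidates of group $i$ have $\bar x$-value at most $2u_i$. The rest of $x(X)$ belongs to light groups, including the auxiliary ones. So $x(X)\le2\Gamma_0+2E$ by (7).

The value $x(\mathcal C)-\sum_iy_{p_i}=(x-\bar x)(\mathcal C)$ is the total $z$-value of the auxiliary groups, which is at most $2E$.

Since $y_q\le y_{p_i}$ on $D_i$, we have $h_i(x,y)\le u_i+(x-\bar x)(C_i)$. These values sum to at most $\Gamma_0+2E$.

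Altogether $f_1(x,y)\le(2\Gamma_0+2E)+4E+4(\Gamma_0+2E)=\Gamma_1$. ∎

### 4.3 High groups

If $z_i$ is close to $1$, overlaps create little slack, and a different argument is needed. The *private* points of a high group $i$ are
$$K_i=\{q\in D_i\mid y_q>1/4\text{ and }\beta(q)<1/8\}.$$
The following lemma justifies the name. It is the only place where (5) is used.

**Lemma 12.** *Let $i$ be a high group and $c$ an ordinary candidate with $N(c)\cap K_i\ne\emptyset$. Then $c\in C_i$.*

*Proof.* Suppose that $c\in C_j$ with $j\ne i$, and let $q\in N(c)\cap K_i$. Then $q\in F_j$, so $\beta(q)<1/8$ implies $z_j<1/8$. Thus $j$ is low and $c$ is good.

Every $r\in D_j\cap N(c)$ lies in $F(q)$ and has $y_r\le z_j<y_q/2$. By (5) we get $\frac{y_q}2w(D_j\cap N(c))\le y_q\tau$. Hence $w(D_j\cap N(c))\le2\tau$, contradicting (9). ∎

Call a high group *pinned* if $w_a(D_i\setminus K_i)>\sigma_a/(2t)$ for some color $a$, and let
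$$f_2(x',y')=\sum_{i\text{ pinned}}(1-y'_{p_i}).$$

**Lemma 13.** $f_2(x,y)\le\Gamma_2$.

*Proof.* If $i$ is high, every $q\in D_i\setminus K_i$ has $z_i-y_q\ge1/4$ or $\beta(q)\ge1/8$. In both cases $\lambda(q)\ge\kappa(1-z_i)/8$. Lemma 10 with $s=2t$ gives $\sum_{i\text{ pinned}}(1-z_i)\le16\gamma t/\kappa=\Gamma_2$. ∎

How the other high groups are treated depends on the hubs. For $Z\subseteq\mathcal C$ let $K_i^Z=K_i\setminus N(Z)$. A high group that is not pinned is *exhausted* by $Z$ if $w(K_i^Z)\le2\tau$, and *regular* otherwise.

**Lemma 14.** *Given a set $Z$ with $|Z|\le3\Gamma_1$ that exhausts at least $4t$ groups, a flower cover can be computed in polynomial time.*

*Proof.* Set $\delta_i=1/4\le z_i/2$ for exactly $4t$ exhausted groups, and $\delta_i=0$ for all other groups. Then $\delta(I)=t\ge E+|Z|$. An exhausted group is not pinned, so it has $w(D_i\setminus N(Z))\le\sigma/(2t)+2\tau$. Since $\sigma\ge T\tau=4t\tau$,
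$$\sum_i\delta_i\,w\big(D_i\setminus N(Z)\big)\le\sigma/2+2t\tau\le\sigma.$$
Thus Lemma 9 applies. ∎

### 4.4 Finding hubs and clusters

Let $f=f_1/\Gamma_1+f_2/\Gamma_2$. By Lemmas 11 and 13 we have $f(x,y)\le2$.

For a set $Z\subseteq\mathcal C$ we define a cluster $R_i^Z\subseteq F_i$ for every $i\in J$:

- If $i$ is low, $R_i^Z$ is the union of the sets $N(c)$ over all good $c\in C_i$.
- If $i$ is pinned or exhausted, $R_i^Z=F_i$.
- If $i$ is regular, $R_i^Z$ is the union of the sets $N(c)$ over all $c\in C_i$ with $w(K_i^Z\setminus N(c))\le\tau$.

The next lemma shows that, up to a bounded number of exceptions, these clusters fit every stable cover on which $f$ is small.

**Lemma 15.** *Let $O$ be a $\tau$-stable cover with $f(\chi^O)\le3$. Then there is a set $Z\subseteq O$ with $|Z|\le3\Gamma_1$ for which one of the following holds.*

1. *$Z$ exhausts at least $4t$ groups.*
2. *There is a set $H\subseteq J$ with $|H|\le3\Gamma_1+3\Gamma_2+4t$ such that the hubs $Z$ and the clusters $(R_i^Z)_{i\in J\setminus H}$ fit $O$.*

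*Proof.* Write $\chi^O=(x^*,y^*)$, and note that $y^*_{p_i}=\min\{1,|O\cap C_i|\}$.

We first check that all terms of $f_1$ and $f_2$ are nonnegative at $\chi^O$. For the middle term of $f_1$ this holds because the sets $C_i$ are disjoint. For $h_i$, suppose that $y^*_{p_i}=1$ and $y^*_q=0$. Then $O$ contains a candidate of $C_i\setminus C(q)$, so the summand of $q$ is nonnegative. All other cases are immediate. Consequently $f_1(\chi^O)\le3\Gamma_1$ and $f_2(\chi^O)\le3\Gamma_2$.

*The hubs.* Let $Z$ consist of $O\cap X$ and of all sets $O\cap C_i$ with at least two elements. A set $O\cap C_i$ of size $b\ge2$ contributes $b-1\ge b/2$ to $|O|-\sum_iy^*_{p_i}$. Therefore
$$|Z|+4\sum_{i\text{ low}}h_i(\chi^O)\le f_1(\chi^O)\le3\Gamma_1.\tag{10}$$
In particular $|Z|\le3\Gamma_1$. We assume that $Z$ exhausts fewer than $4t$ groups and prove the second statement.

Each $c\in O\setminus Z$ is ordinary, and it is the only element of $O$ in the set $C_i$ containing it. We say that $c$ *uses* group $i$. Thus exactly $|O|-|Z|$ groups are used, and they all lie in $J$. By Lemma 12, for every high group $i$,
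$$K_i^Z\cap N(O)=\begin{cases}K_i^Z\cap N(c)&\text{if $c$ uses $i$,}\\ \emptyset&\text{if $i$ is unused.}\end{cases}\tag{11}$$

*Used groups.* We show that $N(c)\subseteq R_i^Z$ whenever $c$ uses $i$. If $i$ is low, this holds because $c$ is good. If $i$ is pinned or exhausted, it holds because $N(c)\subseteq F_i$. If $i$ is regular, then $K_i^Z\setminus N(c)\subseteq F(p_i)\setminus N(O)$ by (11). As $p_i\in N(O)$, this set has weight at most $\tau$ by (1), and again $N(c)\subseteq R_i^Z$.

It follows that the clusters of the used groups contain $N(O)\setminus N(Z)$.

*Unused groups.* Let $H$ be the set of unused groups $i\in J$ for which $R_i^Z$ intersects $N(O)$. The hubs $Z$ and the clusters of $J\setminus H$ then satisfy both conditions of Definition 3. It remains to bound $|H|$.

First, $H$ contains no regular group. Suppose that $i\in H$ is regular. Then some $q\in N(O)$ lies in a set $N(c)$ with $w(K_i^Z\setminus N(c))\le\tau$. By (11) we have $K_i^Z\cap N(c)\subseteq F(q)\setminus N(O)$, and this set has weight at most $\tau$ by (1). So $w(K_i^Z)\le2\tau$, which contradicts regularity.

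Next, fewer than $4t$ groups are exhausted, and at most $|Z|$ groups have $C_i\cap Z\ne\emptyset$. Every other group $i\in H$ is pinned or low, and has $O\cap C_i=\emptyset$ and hence $y^*_{p_i}=0$. The number of such pinned groups is at most $f_2(\chi^O)\le3\Gamma_2$.

Finally, let $i$ be such a low group. Some $q\in N(O)$ lies in $N(c)$ for a good $c\in C_i$. Since $N(c)\subseteq F(q)$, we have $w(N(c)\setminus N(O))\le\tau$ by (1). Using (8) we get
$$h_i(\chi^O)=\mu_i\big(D_i\cap N(O)\big)\ge\frac12-\frac{\tau_{a_i}}{w_{a_i}(D_i)}\ge\frac14.$$
So there are at most $4\sum_{i\text{ low}}h_i(\chi^O)$ such low groups. By (10), these bounds add up to $|H|\le4t+3\Gamma_2+3\Gamma_1$. ∎

We can now state the procedure for Lemma 8.

> **Algorithm 1: round or separate a vector $(x,y)$**
>
> 1. If (4) or (5) is violated, return a violated linear inequality.
> 2. Compute the groups and the surplus. If (7) fails, return the flower cover of Lemma 9.
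> 3. For each $Z\subseteq\mathcal C$ with $|Z|\le3\Gamma_1$:
>    - If $Z$ exhausts at least $4t$ groups, return the flower cover of Lemma 14.
>    - Otherwise, for each $H\subseteq J$ with $|H|\le3\Gamma_1+3\Gamma_2+4t$, apply Lemma 4 to $Z$ and $(R_i^Z)_{i\in J\setminus H}$. If a flower cover is found, return it.
> 4. Return the inequality $f\ge3$.

*Proof of Lemma 8.* If Algorithm 1 reaches its last step, then by Lemma 15 every $\tau$-stable cover $O$ has $f(\chi^O)>3$. Hence $f\ge3$ holds on $Q$, while $f(x,y)\le2$. The coefficients of $f$ are sums of our constants and of ratios of weights, so they have size $L^{O(1)}$. The running time is dominated by the $L^{O(\gamma^7)}$ choices of $Z$ and $H$. ∎

We use the ellipsoid method in the following form [11, Theorem 6.4.1]. Let a polyhedron in $\mathbb R^d$ be describable by inequalities of size at most $\varphi$ each, and let it be given by a separation oracle. Then one can find a point in it, or conclude that it is empty, in oracle-polynomial time in $d$ and $\varphi$.

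*Proof of Theorem 2.* For each instance listed by Lemma 6, run the ellipsoid method on $Q$ with Algorithm 1 in place of the oracle. As $Q$ is a $0/1$-polytope, $\varphi$ is polynomial in $L$. We stop as soon as a flower cover is found, and extend it to the given instance.

If no flower cover is found during a run, all answers were valid separating inequalities, so the outcome of the run is correct. Should this outcome be a point of $Q$, we pass it to Algorithm 1, which cannot separate it and must return a flower cover. Thus we fail only if $Q$ is empty for all listed instances. By Lemma 6 the given instance then has no cover. The total running time is $L^{O(\gamma T)}\cdot L^{O(\gamma^7)}=L^{O(\gamma^7)}$. ∎

*Proof of Theorem 1.* The optimum cost is one of the at most $n^2$ values $\mathrm{dist}(u,v)$. We try these values $\rho$ in increasing order. For each we apply Theorem 2 with $P=\mathcal C=V$ and $N(c)=B_c(\rho)$, where $w(q)$ is the incidence vector of the colors of $q$. A flower cover is found at the latest when $\rho$ is the optimum cost. Since $F(p)\subseteq B_p(2\rho)$, it yields at most $k$ centers that meet all demands with radius $2\rho$. ∎

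## 5 Generalizations of the Colorful $k$-Center problem

**The Colorful $k$-Supplier problem** distinguishes between colored *clients* and *suppliers* in a common metric. Only suppliers may be chosen as centers. Already with one color and all clients demanded, a $(3-\varepsilon)$-approximation is NP-hard to compute [13].

**Theorem 16.** *For every constant $\gamma$, Colorful $k$-Supplier has a polynomial-time $3$-approximation.*

*Proof.* Try all client–supplier distances $\rho$ in increasing order. The candidates are the suppliers, and $N(c)$ is the set of clients within distance $\rho$ of $c$. Discard empty sets and clients that lie in no set, and apply Theorem 2. For a client $p$ and any $c\in C(p)$, the triangle inequality gives $F(p)\subseteq B_c(3\rho)$. So a flower cover yields a solution of cost at most $3\rho$. ∎

**In the Fair Colorful $k$-Center problem** [2], each point $q$ additionally has a rational requirement $\pi_q\in[0,1]$. A solution of cost $\rho$ is a distribution over sets of at most $k$ centers. Each set in its support must meet all demands with radius $\rho$, and each point $q$ must be within distance $\rho$ of a center with probability at least $\pi_q$. We use the duality argument of [2], which reduces this problem to one with an additional weighted color.

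**Theorem 17.** *For every constant $\gamma$, Fair Colorful $k$-Center has a polynomial-time $2$-approximation, which outputs a distribution of polynomial support.*

*Proof.* Suppose that a solution of cost $\rho$ exists. For a center set $C$ let $U(C)=\bigcup_{v\in C}B_v(2\rho)$. Let $\mathcal S$ be the family of sets of at most $k$ centers that meet all demands with radius $2\rho$. By Farkas' lemma, a subfamily $\mathcal S'\subseteq\mathcal S$ supports a solution of cost at most $2\rho$ if and only if the following system in $(\alpha,\nu)\in\mathbb R^V\times\mathbb R$ is infeasible:
$$\alpha\ge0,\qquad\sum_q\pi_q\alpha_q\ge\nu+1,\qquad\alpha(U(C))\le\nu\quad(C\in\mathcal S').$$

We run the ellipsoid method on this system for $\mathcal S'=\mathcal S$. Let $(\alpha,\nu)$ be a query that satisfies the first two conditions. By averaging over the solution of cost $\rho$, some set of at most $k$ centers meets all demands and covers $\alpha$-weight at least $\sum_q\pi_q\alpha_q$, both with radius $\rho$.

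Add $\alpha$ as a last color with demand $\sum_q\pi_q\alpha_q$, scaled to integers and encoded in binary. Theorem 2 then finds a set $C\in\mathcal S$ with $\alpha(U(C))\ge\sum_q\pi_q\alpha_q>\nu$, which gives a violated constraint.

Hence the method reports infeasibility after generating a subfamily $\mathcal S'$ of polynomial size. The same run is valid for the system of this subfamily, so that system is infeasible too. We obtain the distribution by solving a linear program with one variable for each set in $\mathcal S'$.

As before, we try all distances $\rho$ in increasing order, and move on whenever the procedure fails. ∎

## 6 Open problems

The exponent $O(\gamma^7)$ of our running time is much larger than the exponent $O(\gamma)$ of the $4$-approximation in [2]. It would be interesting to know whether factor $2$ can be achieved in time $n^{O(\gamma)}$, and whether the ellipsoid method can be avoided.

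A second question concerns centers with opening costs under a common budget, as studied in [3]. Is there a $3$-approximation for a constant number of colors? Our proof does not give one: Lemma 9 pays for the centers added in the rounding by closing equally many others, and these may be much cheaper.

## References

[1] N. Alon, L. Babai, and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms* 7, 1986.

[2] G. Anegg, H. Angelidakis, A. Kurpisz, and R. Zenklusen. A technique for obtaining true approximations for $k$-center with covering constraints. IPCO 2020; *Math. Program.* 192, 2022.

[3] G. Anegg, L. Vargas Koch, and R. Zenklusen. Techniques for generalized colorful $k$-center problems. ESA 2022.

[4] S. Bandyapadhyay, T. Inamdar, S. Pai, and K. Varadarajan. A constant approximation for colorful $k$-center. ESA 2019.

[5] J. Beck and T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3, 1981.

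[6] J. Blauth and S. Prüßner. Nearly optimal dilation for non-uniform $k$-center with constant-factor budget violation. arXiv:2611.17100, 2026.

[7] D. Chakrabarty, P. Goyal, and R. Krishnaswamy. The non-uniform $k$-center problem. *ACM Trans. Algorithms* 16(4), 2020.

[8] M. Charikar, S. Khuller, D. M. Mount, and G. Narasimhan. Algorithms for facility location problems with outliers. SODA 2001.

[9] D. Chakrabarty and M. Negahbani. Generalized center problems with outliers. *ACM Trans. Algorithms* 15(3), 2019.

[10] A. E. Feldmann. Fixed-parameter approximations for $k$-center problems in low highway dimension graphs. ICALP 2015; arXiv:1605.02530.

[11] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[12] D. G. Harris, T. Pensyl, A. Srinivasan, and K. Trinh. A lottery model for center-type problems with outliers. *ACM Trans. Algorithms* 15(3), 2019.

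[13] D. S. Hochbaum and D. B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. *J. ACM* 33(3), 1986.

[14] W.-L. Hsu and G. L. Nemhauser. Easy and hard bottleneck location problems. *Discrete Appl. Math.* 1, 1979.

[15] T. Inamdar and K. Varadarajan. Non-uniform $k$-center and greedy clustering. arXiv:2111.06362, 2021.

[16] X. Jia, K. Sheth, and O. Svensson. Fair colorful $k$-center clustering. IPCO 2020; *Math. Program.* 192, 2022.
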